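\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\title{Decays of a $0^{-+}$ glueball and the quark spin contents of hadrons in holographic QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The couplings of a $0^{-+}$ glueball X to $p\bar p$, $VV$, $\gamma V$ and $\gamma\gamma$ are derived for a class of holographic models with arbitrary background functions. They are averages of quark spin densities with one radial function, and their ratios to the $\eta'$ couplings are proved to be strictly ordered. In the Witten-Sakai-Sugimoto model a leading-order contribution is missing from the existing calculations. It reverses the sign of the $VV$ and $\gamma V$ amplitudes, multiplies $\Gamma(X\to VV)$ by 2.30, and divides $\Gamma(X\to\gamma V)/\Gamma(X\to VV)$ by 3.13.
\end{abstract}

\newpage
Two resonances produced in $J/\psi$ radiative decays are considered here as $0^{-+}$ glueball candidates. X(1835) was found in $J/\psi\to\gamma\eta'\pi^+\pi^-$ [1]. It is a pseudoscalar, and its line shape changes abruptly at the $p\bar p$ threshold [2]. X(2370), with $M=2359$ MeV and $\Gamma=170$ MeV, is interpreted by BESIII as mostly glueball [3]. One of the arguments is its weak radiative decay. The products $BR(J/\psi\to\gamma X)BR(X\to\gamma V)$ quoted in Refs.[3,4] are, in units of $10^{-6}$,
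\[
\begin{array}{lcc}
 &\gamma\omega&\gamma\phi\\
X(1835)\quad&<0.11&\quad3.37\pm0.19^{+0.78}_{-1.10}\\
X(2370)&<0.04&<0.11
\end{array}
\]
To use such data one has to know how a glueball couples to vector mesons and photons.

In Ref.[5] Li proposed that $X\to p\bar p$ and $X\to VV$ are governed by the spin contents of the final hadrons. The amplitudes were taken to be a free constant times the gluon spin content $\Delta G$, and the photon modes followed from vector meson dominance (VMD). There are two difficulties. The current used to define $\Delta G$ is not gauge invariant, and the anomaly ties its divergence to the quark axial current [6,7]. Also, the matrix element is needed at $q^2=m_X^2$, while a spin content is defined at $q^2=0$.

A calculation without new parameters is possible in the Witten-Sakai-Sugimoto (WSS) model [8]. Leutgeb and Rebhan [9] found that the glueball mixes with the singlet meson,
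\begin{equation}
\eta_0\to\eta_0+\zeta X,\qquad \zeta=0.011180\,\lambda\sqrt{N_f/N_c},\tag{1}
\end{equation}
where $\lambda$ is the 't Hooft coupling. All couplings of X are then $\zeta$ times those of $\eta_0$. The $VV$ widths of Ref.[9] and the radiative widths of Ref.[10] are obtained in this way, and BESIII compare their limits with the latter [3]. In bottom-up models with a chiral scalar field, the coupled meson-glueball equations and the two-photon couplings have been studied numerically [11].

In this paper the singlet pseudoscalar sector is reduced exactly to one Sturm-Liouville equation, for models in which the infrared boundary conditions break chiral symmetry [8,12]. This gives a gauge invariant form of the idea of Ref.[5], with quark spin in place of gluon spin. It also shows that a universal mixing such as Eq.(1) holds for no background. The complete leading-order amplitudes of the WSS model are then calculated. We work at tree level and in the chiral limit. The results are statements about these models and are not derived from QCD.

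Let $z$ run from the boundary $z=0$ to the infrared end $z_0$. The field $c$ is dual to the topological charge density $Q$, and $A_M$ is dual to $J_5^\mu/2N_f$, where $J_5^\mu$ is the singlet axial current. The anomaly requires the Stueckelberg action [8,11,13]
\begin{equation}
S=\frac12\int d^4x\,dz\Big\{KF_{\mu z}F^\mu{}_z-\frac{\tilde K}{2}F_{\mu\nu}F^{\mu\nu}+W(\partial_\mu c-A_\mu)^2-P(\partial_zc-A_z)^2\Big\}.\tag{2}
\end{equation}
Here $K,\tilde K,W,P$ are arbitrary positive functions of $z$. Without sources, $c$ and $A_\mu$ vanish at both ends. The Yang-Mills topological susceptibility $\chi$, the decay constant $f$ and the Witten-Veneziano mass $m_0$ are given by
\begin{equation}
\frac1\chi=\int\frac{dz}{P},\qquad \frac{2N_f}{f^2}=\int\frac{dz}{K},\qquad m_0^2=\frac{2N_f\chi}{f^2}.\tag{3}
\end{equation}
We use two radial coordinates, each running from 0 at the boundary to 1 at $z_0$,
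\[
dy=\chi\frac{dz}{P},\qquad ds=\frac{f^2}{2N_f}\frac{dz}{K},
\]
and write $\langle h\rangle=\int_0^1h\,ds$.

For a spin-0 state $A_\mu=\partial_\mu\varphi$. The gauge invariant fields are $E=A_z-\varphi'$ and $B=c-\varphi$, where the prime means $\partial_z$. Then $F_{\mu z}=\partial_\mu E$, and $B=0$ at both ends. In momentum space the integrand of Eq.(2) is
\[
q^2(KE^2+WB^2)-P(E-B')^2 .
\]
Define $\Phi=P(E-B')$. Varying $E$ and $B$ gives
\begin{equation}
q^2KE=\Phi,\qquad q^2WB=\Phi'.\tag{4}
\end{equation}
The variation of $S$ with the boundary values gives $Q=-\Phi(0)$ and $J_{5\mu}=2N_f\partial_\mu(KE)(0)$. The first of Eqs.(4) at $z=0$ is therefore the anomaly equation $\partial_\mu J_5^\mu=2N_fQ$.

Substituting Eqs.(4) into $B'=E-\Phi/P$, we find
\[
-(\Phi'/W)'+\Phi/K=q^2\Phi/P ,
\]
with $\Phi'/W=0$ at the ends. In the variable $y$ this is
\begin{equation}
-\frac{d}{dy}\Big(p\frac{da_n}{dy}\Big)+m_0^2\frac{ds}{dy}\,a_n=M_n^2a_n,\qquad p=\frac{\chi^2}{PW},\tag{5}
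\end{equation}
with $p\,da_n/dy=0$ at the ends and $\int a_n^2dy=1$. The spectrum is assumed to be discrete, as it is for regular coefficients and in the WSS model. For $m_0\to0$ the lowest solution is $a_0=1$ with $M_0=m_0$. This is $\eta'$. The other solutions become the Yang-Mills glueballs, and X is $n=1$.

A canonical four-dimensional field has $\int(KE^2+WB^2)dz=1$. On shell this means $\int\Phi^2dz/P=M_n^2$, so that $\Phi=\sqrt\chi M_na_n$. By Eq.(4) the state $X_n$ carries the bulk field
\begin{equation}
F_{\mu z}\,dz=\frac{2N_f\sqrt\chi}{f^2M_n}\,a_n\,ds\;\partial_\mu X_n .\tag{6}
\end{equation}

Hadrons couple to this field through the Chern-Simons term. Its part linear in the singlet axial field can be written as
\begin{equation}
S_{int}=\frac1{2N_f}\int d^4x\,dz\,F_{\mu z}\,j_5^\mu(x,z).\tag{7}
\end{equation}
To identify $j_5^\mu$, apply a constant source $A_\mu(0)$ at $m_0\to0$. The solution is $A_\mu(z)=(1-s)A_\mu(0)$, and Eq.(7) gives $J_5^\mu=\langle j_5^\mu\rangle$. Thus $j_5^\mu$ is the radial density of the quark spin. Eqs.(6,7) give
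\begin{equation}
{\cal L}=\frac{\sqrt\chi}{f^2M_n}\,\partial_\mu X_n\,\langle a_n\,j_5^\mu\rangle .\tag{8}
\end{equation}
This holds to all orders in $m_0$ within Eq.(2). It is gauge invariant, and it is evaluated at the mass of the state. For $n=0$ and $m_0\to0$ it is the singlet Goldberger-Treiman relation [7].

We consider the proton first. In the WSS model it is a soliton at $z_0$ with size of order $\lambda^{-1/2}$. At leading order in $1/\lambda$ it couples to the singlet axial field only through its spin times $F_{iz}(z_0)$ [14]. For a baryon localized in this way Eq.(8) gives the vertex $g_{Xpp}X\bar p\,i\gamma_5p$ with
\begin{equation}
g_{Xpp}=\frac{2m_N\sqrt\chi}{f^2M_1}\,\Delta\Sigma\;\xi_N,\qquad \xi_N=a_1(z_0),\tag{9}
\end{equation}
where $\Delta\Sigma$ is the singlet axial charge for $m_0\to0$. Eq.(9) takes the place of the relation to $\Delta G$ in Ref.[5]. It is derived for $m_N\gg M_1$, so we do not use it to quote a width above the $p\bar p$ threshold.

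For vector mesons and photons the Chern-Simons term is $(N_c/8\pi^2)\int\hat A\wedge{\rm tr}F\wedge F$. Here $\hat A=\pm A/2N_f$ on the left- and right-handed branches, which contribute equally. Writing ${\rm tr}F\wedge F=d\,{\rm tr}(VdV)$ at quadratic order and integrating by parts, we obtain Eq.(7) with
\begin{equation}
j_5^\mu=\frac{N_c}{4\pi^2}\epsilon^{\mu\nu\alpha\beta}{\rm tr}\,V_\nu\partial_\alpha V_\beta,\qquad V_\mu=e{\cal Q}A^{em}_\mu+\psi(z)T^av^a_\mu .\tag{10}
\end{equation}
${\cal Q}$ is the quark charge matrix and ${\rm tr}\,T^aT^b=\delta^{ab}/2$. The function $\psi>0$ is the lowest solution of
\begin{equation}
-(K\psi')'=m_V^2\tilde K\psi,\qquad \psi(0)=0,\quad\psi'(z_0)=0.\tag{11}
\end{equation}
Since $\epsilon^{\mu\nu\alpha\beta}v_\nu\partial_\alpha v_\beta$ is the spin operator of $v$, the quarks carry the fraction $\delta_V=N_c\langle\psi^2\rangle/16\pi^2$ of the spin of a vector meson.

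Write the decay amplitude as $g\,\epsilon_{\mu\nu\alpha\beta}e_1^\mu k_1^\nu e_2^\alpha k_2^\beta$. Eqs.(8,10) give
\begin{align}
g_{XVV}&=\frac{\sqrt\chi}{f^2M_1}\,4\delta_V\,\xi_{VV},&\xi_{VV}&=\frac{\langle a_1\psi^2\rangle}{\langle\psi^2\rangle},\tag{12}\\
g_{X\gamma V}&=\frac{\sqrt\chi}{f^2M_1}\frac{eN_c}{2\pi^2}{\rm tr}({\cal Q}T^V)\langle\psi\rangle\,\xi_{\gamma V},&\xi_{\gamma V}&=\frac{\langle a_1\psi\rangle}{\langle\psi\rangle},\tag{13}\\
g_{X\gamma\gamma}&=\frac{\sqrt\chi}{f^2M_1}\frac{e^2N_c}{2\pi^2}{\rm tr}{\cal Q}^2\,\xi_{\gamma\gamma},&\xi_{\gamma\gamma}&=\langle a_1\rangle .\tag{14}
\end{align}
The widths are $g^2k^3/4\pi$, where $k$ is the decay momentum, with a factor $1/2$ for identical particles.

These couplings can be compared with those of $\eta'$ without knowing the background. Let $R_h=g_{Xh}/g_{\eta'h}$ for a final state $h$. By Sturm's theorem $a_0>0$ and $a_1$ has exactly one zero. We choose $a_1>0$ near the boundary. The Wronskian $w=p(a_0\,da_1/dy-a_1\,da_0/dy)$ vanishes at both ends and obeys
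\[
dw/dy=-(M_1^2-M_0^2)\,a_0a_1 .
\]
It first decreases and then increases, so $w<0$ inside the interval. Hence $r=a_1/a_0$ is strictly decreasing, and $r(z_0)<0$. On the other hand, Eq.(11) gives $K\psi'=m_V^2\int_z^{z_0}\tilde K\psi\,dz>0$, so $\psi$ is strictly increasing. For any probability measure $\mu$ spread over the interval,
\begin{equation}
\int r\psi\,d\mu-\int r\,d\mu\int\psi\,d\mu=\frac12\iint[r(z)-r(\tilde z)][\psi(z)-\psi(\tilde z)]\,d\mu(z)\,d\mu(\tilde z)<0 .\tag{15}
\end{equation}
Multiplying a measure by $\psi$ therefore lowers the mean of $r$.

By Eq.(8), $R_{\gamma\gamma}$, $R_{\gamma V}$ and $R_{VV}$ are $M_0/M_1$ times the means of $r$ in the measures $a_0ds$, $a_0\psi\,ds$ and $a_0\psi^2ds$. For a baryon at $z_0$, $R_N$ is $M_0/M_1$ times the minimum of $r$. We have proved
\begin{equation}
R_{\gamma\gamma}>R_{\gamma V}>R_{VV}>R_N,\qquad R_N<0,\tag{16}
\end{equation}
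for every background and every $m_0$. Mixing with $\eta_0$ alone would make all four ratios equal. A VMD substitution common to X and $\eta'$ would make the first three equal. Eq.(16) excludes both. It also implies $|R_{\gamma V}|<\max(|R_{\gamma\gamma}|,|R_{VV}|)$, in which no signs appear.

We now turn to the WSS model, where $c$ is the integral of the Ramond-Ramond field $C_\tau$ around the Kaluza-Klein circle. Eqs.(2.13) and (2.20) of Ref.[9] give the kinetic term of $C_\tau$ and its coupling to the flavor branes. The glueball is constant on the circle, so it sees only the combination $A={\rm tr}(A_L-A_R)$. Those two equations are then the $c^2$ and $cA$ terms of Eq.(2), with
\[
P\propto U^4,\qquad \frac WP=\frac{9U_{KK}}{4M_{KK}^2(U^3-U_{KK}^3)},\qquad ds\propto\frac{dZ}{1+Z^2},
\]
where $U$ is the radial coordinate and $1+Z^2=U^3/U_{KK}^3$. The terms quadratic in $A$, including those of the higher modes on the circle, affect the glueball amplitudes only at relative order $N_f/N_c$. With $x=U_{KK}/U$,
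\begin{equation}
y=x^3,\qquad s=\frac2\pi\arcsin\sqrt y,\qquad p=4M_{KK}^2(1-y)y^{5/3},\qquad m_0^2=\frac{N_f\lambda^2M_{KK}^2}{27\pi^2N_c}.\tag{17}
\end{equation}
At leading order in $N_f/N_c$ the potential in Eq.(5) is dropped for $n=1$, and $R_h=(m_0/M_1)\xi_h$.

The difference from Refs.[9,10] can be located exactly. In Eq.(6) write $a_1=\langle a_1\rangle+(a_1-\langle a_1\rangle)$. The constant has the profile of $\eta_0$. It gives Eq.(1) with $\zeta=(m_0/M_1)\langle a_1\rangle$. The remainder integrates to zero, so it can be represented by
\begin{equation}
A_\mu=-\frac{2N_f\sqrt\chi}{f^2M_1}\,\partial_\mu X\int_0^s\big(a_1-\langle a_1\rangle\big)\,ds ,\tag{18}
\end{equation}
which vanishes at both ends. This is a superposition of the longitudinal parts of the singlet axial-vector mesons.

Ref.[9] assumes $\partial_\mu\hat A^\mu=0$, below its Eq.(2.22), and this removes Eq.(18). The assumption is true for an axial-vector meson on its mass shell, but not for the field carried by a glueball. Without Eq.(18), $KE$ is constant while $\Phi$ changes sign, so Eq.(4) is violated. The omitted field is of the same order in $\lambda$ and $N_f/N_c$ as the one that was kept. It does not couple to two real photons, but it does couple to $\gamma V$ and $VV$.

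The averages can be evaluated from power series. Eqs.(5,11) become
\begin{align*}
x(1-x^3)a_{xx}+(3-6x^3)a_x+\varepsilon a&=0,&\varepsilon&=9M_1^2/4M_{KK}^2=7.9963,\\
x(1-x^3)\psi_{xx}-(\tfrac12+x^3)\psi_x+L\psi&=0,&L&=9m_V^2/4M_{KK}^2=1.50596,
\end{align*}
where the known eigenvalues [9,10,15] are used. Put $t=1-x$ and
\[
a_1\propto b=\sum b_nt^n,\qquad \psi\propto u=x^{3/2}\sum d_nt^n,\qquad b_0=d_0=1 .
\]
The coefficients satisfy
\begin{align*}
3(n+1)^2b_{n+1}&=[6n(n+2)-\varepsilon]b_n-(n-1)(4n+10)b_{n-1}+(n-2)(n+3)b_{n-2},\\
\tfrac32(n+1)(2n+1)d_{n+1}&=[6n(n+1)+\tfrac94-L]d_n-(4n^2+\tfrac12)d_{n-1}+(n-\tfrac12)^2d_{n-2}.
\end{align*}
The first values are
\begin{align*}
b_1,\dots,b_{12}=\;&-2.6654,\ -2.2220,\ -1.5152,\ -0.8850,\ -0.4437,\ -0.1834,\\
&-0.0529,\ 0.0003,\ 0.0148,\ 0.0137,\ 0.0086,\ 0.0042,\\
d_1,\dots,d_7=\;&0.4960,\ 0.2024,\ 0.0667,\ 0.0135,\ -0.0028,\ -0.0053,\ -0.0037 .
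\end{align*}
At the eigenvalues both sums are analytic at $x=0$ and $x=1$. The nearest singular points are $x=e^{\pm2\pi i/3}$, so the series converge for $|t|<\sqrt3$ and may be integrated term by term. The moments needed are
\[
\int_0^1t^n\,dy=\frac6{(n+1)(n+2)(n+3)},\qquad\langle x^k\rangle=\frac{\Gamma(k/3+1/2)}{\sqrt\pi\,\Gamma(k/3+1)} .
\]
The sums are
\begin{gather*}
\int b^2dy=1.0568,\qquad b(x=0)=-6.92,\qquad\langle b\rangle=-0.3537,\qquad\langle b^2\rangle=2.857,\\
\langle u\rangle=0.6952,\qquad\langle bu\rangle=0.2109,\qquad\langle u^2\rangle=0.5654,\\
\langle bu^2\rangle=0.3035,\qquad\langle u^2/x^2\rangle=0.8922 .
\end{gather*}
Therefore $a_1=-b/1.0280$ and
\begin{equation}
\xi_{\gamma\gamma}=0.344,\qquad\xi_{\gamma V}=-0.295,\qquad\xi_{VV}=-0.522,\qquad\xi_N=-0.973 .\tag{19}
\end{equation}

There are three checks. The orthogonality $\int b\,dy=0$ holds to $10^{-4}$. The value $(m_0/M_1)\xi_{\gamma\gamma}=0.01118\lambda\sqrt{N_f/N_c}$ reproduces Eq.(1). The canonical normalization $\lambda N_c\langle\psi^2/x^2\rangle=216\pi^2$ gives $\langle\psi^2\rangle=1351/\lambda N_c$ and $\langle\psi\rangle=33.98/\sqrt{\lambda N_c}$, in agreement with Eqs.(3.11) and (3.13) of Ref.[10].

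The mixing approximation uses 0.344 for all four entries of Eq.(19). The complete $VV$, $\gamma V$ and $p\bar p$ amplitudes have the opposite sign, and
\begin{equation}
\frac{\Gamma(VV)}{\Gamma_{mix}(VV)}=2.30,\qquad\frac{\Gamma(\gamma V)}{\Gamma_{mix}(\gamma V)}=0.74,\qquad\frac{\Gamma(\gamma\gamma)}{\Gamma_{mix}(\gamma\gamma)}=1,\qquad\frac{g^2_{Xpp}}{g^2_{Xpp,mix}}=8.0 .\tag{20}
\end{equation}
These factors do not depend on $\lambda$, $N_f/N_c$ or $M_{KK}$. For example, the total $VV$ width of 51--61 MeV in Ref.[9] becomes about 120--140 MeV.

For numerical widths we take $N_f=N_c=3$, $\lambda=16.63$ and $M_{KK}=949$ MeV. Then $f=92.4$ MeV, $m_0=967$ MeV and $\delta_V=0.51$. We use physical vector masses in the phase space and ideal $\omega$-$\phi$ mixing. The model mass $M_1=1.789$ GeV is replaced by that of the candidate, at fixed $\xi_h$. This replacement is an extrapolation, as it is in Ref.[9].
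\[
\begin{array}{c|cccc|cccc}
M_1&\rho\rho&\omega\omega&K^*\bar K^*&\phi\phi&\gamma\rho&\gamma\omega&\gamma\phi&\gamma\gamma\\
({\rm GeV})&\multicolumn{4}{c|}{({\rm MeV})}&\multicolumn{4}{c}{({\rm keV})}\\ \hline
1.835&88&27&9&-&197&22&26&1.7\\
2.36&318&104&275&32&325&36&55&2.2
\end{array}
\]

The transition form factor of $X\to\gamma\gamma^*$ is also changed. For a photon of virtuality $q^2$, the function $\psi$ in $\xi_{\gamma V}$ is replaced by the solution ${\cal J}$ of Eq.(11) with $m_V^2\to q^2$ and ${\cal J}(0)=1$. This solution is positive for $q^2<m_V^2$. For $q_1^2<q_2^2<m_V^2$,
\[
K({\cal J}_1{\cal J}_2'-{\cal J}_2{\cal J}_1')=(q_2^2-q_1^2)\int_z^{z_0}\tilde K{\cal J}_1{\cal J}_2\,dz>0 ,
\]
so ${\cal J}_2/{\cal J}_1$ increases with $z$. By Eq.(15), the ratio of the X and $\eta'$ form factors is strictly decreasing in $q^2$ in every background. In Ref.[10] this ratio is constant.

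At leading order in the WSS model the ratio, in units of $m_0/M_1$, is 0.344 at $q^2=0$ and tends to $-0.295$ at the $\rho$ pole. The glueball form factor therefore has exactly one zero below the pole, and it lies in $0<q^2<m_\rho^2$. It would appear as a dip in $X\to\gamma e^+e^-$.

The longitudinal field also changes the mass. Let $M_{YM}=1.789$ GeV be the eigenvalue at $m_0=0$. First-order perturbation theory in Eq.(5) gives
\begin{equation}
M_1^2-M_{YM}^2=m_0^2\langle a_1^2\rangle=2.70\,m_0^2 .\tag{21}
\end{equation}
Mixing alone gives $m_0^2\langle a_1\rangle^2=0.118\,m_0^2$, and hence the mass 1.81--1.82 GeV of Ref.[9], which is close to X(1835).

Since the shift (21) is large, we also bound the exact eigenvalue of Eqs.(5,17). From $ds/dy\ge2/\pi$ the min-max principle gives $M_1^2\ge M_{YM}^2+2m_0^2/\pi$. With 1 and the unperturbed $a_1$ as trial functions, $M_1^2$ is at most the larger eigenvalue of
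\[
\begin{pmatrix}m_0^2&0.344\,m_0^2\\0.344\,m_0^2&M_{YM}^2+2.70\,m_0^2\end{pmatrix}.
\]
For the two values of $\lambda$ used in Refs.[9,10] this yields
\begin{equation}
1.88<M_1<2.16\ {\rm GeV}\quad(\lambda=12.55),\qquad1.94<M_1<2.40\ {\rm GeV}\quad(\lambda=16.63).\tag{22}
\end{equation}

X(1835) lies below both ranges. Its radiative decays are an independent and more general objection. The standard flavor relation for a singlet, contained in Eq.(13), gives $\Gamma(\gamma\omega)/\Gamma(\gamma\phi)=0.83$ at this mass. The data above give less than about 0.05. The pure glueball assignment examined in Ref.[5] is therefore not supported.

For X(2370) the table gives $\Gamma(\gamma\omega)/\Gamma(\omega\omega)=3.5\times10^{-4}$, instead of $1.1\times10^{-3}$ from mixing. If X(2370) has these relative couplings, the limit on $\gamma\omega$ implies
\begin{equation}
BR(J/\psi\to\gamma X)\,BR(X\to\omega\omega)<1.2\times10^{-4},\tag{23}
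\end{equation}
which can be tested at BESIII. The sum of the $VV$ widths in the table is 0.73 GeV, four times the measured total width. The complete leading order of the WSS model thus does not describe X(2370), and the disagreement is larger than in the mixing approximation.

Eqs.(5,8,16) are exact at tree level for the stated action, and Eqs.(19,20) are the leading order of the WSS model. At $N_f=N_c=3$ the corrections need not be small, as Eq.(21) shows. The most sensitive number is $\xi_{\gamma\gamma}$, which results from a cancellation, and the zero of the form factor depends on its sign. The back-reaction of the flavor branes on the geometry is of the same order as Eq.(21) and is not included, so Eq.(22) refers to the fixed background. Radially excited $q\bar q$ pseudoscalars are absent from Eq.(2), and mixing with them could change the ordering (16).

\begin{thebibliography}{99}
\bibitem{1} BES Collaboration, Phys. Rev. Lett. {\bf 95}, 262001 (2005).
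\bibitem{2} BESIII Collaboration, Phys. Rev. Lett. {\bf 115}, 091803 (2015); {\bf 117}, 042002 (2016).
\bibitem{3} BESIII Collaboration, arXiv:2607.20366. The $\gamma\omega$ limits quoted there are from a conference report.
\bibitem{4} BESIII Collaboration, Phys. Rev. D {\bf 111}, 052011 (2025).
\bibitem{5} B. A. Li, Phys. Rev. D {\bf 74}, 034019 (2006), hep-ph/0510093.
\bibitem{6} R. L. Jaffe and A. Manohar, Nucl. Phys. B {\bf 337}, 509 (1990).
\bibitem{7} G. M. Shore and G. Veneziano, Nucl. Phys. B {\bf 381}, 23 (1992).
\bibitem{8} E. Witten, Adv. Theor. Math. Phys. {\bf 2}, 505 (1998); T. Sakai and S. Sugimoto, Prog. Theor. Phys. {\bf 113}, 843 (2005); {\bf 114}, 1083 (2005).
\bibitem{9} J. Leutgeb and A. Rebhan, Phys. Rev. D {\bf 101}, 014006 (2020), arXiv:1909.12352.
\bibitem{10} F. Hechenberger, J. Leutgeb and A. Rebhan, Phys. Rev. D {\bf 107}, 114020 (2023), arXiv:2302.13379.
\bibitem{11} E. Katz and M. D. Schwartz, JHEP {\bf 08}, 077 (2007); D. Arean, I. Iatrakis, M. J\"arvinen and E. Kiritsis, Phys. Rev. D {\bf 96}, 026001 (2017); J. Leutgeb, J. Mager and A. Rebhan, Phys. Rev. D {\bf 107}, 054021 (2023).
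\bibitem{12} D. T. Son and M. A. Stephanov, Phys. Rev. D {\bf 69}, 065020 (2004); J. Hirn and V. Sanz, JHEP {\bf 12}, 030 (2005).
\bibitem{13} C. Cs\'aki, E. Kuflik, W. Xue and T. Youn, arXiv:2603.25729.
\bibitem{14} K. Hashimoto, T. Sakai and S. Sugimoto, Prog. Theor. Phys. {\bf 120}, 1093 (2008).
\bibitem{15} R. C. Brower, S. D. Mathur and C.-I Tan, Nucl. Phys. B {\bf 587}, 249 (2000).
\end{thebibliography}

\end{document}
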